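\documentclass[aps,pra,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Near-optimal generation of cluster states with Josephson charge qubits on a common inductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast schemes are given for generating cluster states of $N$ charge qubits that share one inductance, together with a speed limit for all such schemes. In units of the two-qubit gate time, a linear cluster state is obtained exactly in interaction time $1.784$, and a $d$-dimensional one in time $d+1$. The best earlier values known to us are $2$ and $2d$. With $M$ auxiliary qubits, any graph state is obtained with error $\epsilon$ in time $O[(N/M)\ln^2(NM/\epsilon)]$. Conversely, no scheme generates the linear cluster state exactly in less than $0.88\lfloor N/2\rfloor/(N+M)$, even with measurements and feed-forward. The minimal time is thus fixed up to a constant factor for $M=O(N)$, and up to logarithmic factors for all $M$.
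\end{abstract}

\maketitle

Multipartite entanglement has to be created before decoherence destroys it, so the time needed to create it is a basic figure of merit. This matters especially for the cluster states \cite{BR}, on which a quantum computation can be run by one-qubit measurements alone \cite{RB}. They belong to the graph states, which are made by applying a controlled phase (CZ) gate along each edge of a graph to a product state.

Josephson charge qubits can all be coupled through one inductance \cite{YTN}. Zheng, Dong, Xue and Cao \cite{Zheng} showed that this circuit generates the $N$-qubit linear cluster state in time $(N-1)\tau$, where $\tau$ is the duration of one CZ gate. You \emph{et al.} \cite{You07} reached one step by giving each bond its own coupler. With the common inductance, their one-step scheme yields the complete graph, which is equivalent to a Greenberger-Horne-Zeilinger (GHZ) state. Refocusing of a global Ising interaction \cite{Leung} does better for the chain. Ba{\ss}ler, Heinrich and Kliesch \cite{BHK} obtained the nearest-neighbor gate in time $2\tau$, and showed this to be optimal for that gate among sequences of commuting pulses. Their method, applied to an edge coloring, gives $2d\tau$ in $d$ dimensions. Friese \emph{et al.} \cite{Friese} treated general couplings by randomized rounding.

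Noncommuting pulses can be faster. Fisher \emph{et al.} \cite{Fisher} found that three qubits need only $0.770\tau$. Yin \cite{Yin} simulated circuits of depth $D$ in time $O(DN^{-1/2+\delta})$, for any $\delta>0$, when every pair coupling can be programmed separately. A common inductance does not allow this. Shou \emph{et al.} \cite{Shou}, building on Ref.~\cite{YinGHZ}, proved that GHZ encoding is possible in time $O(\ln N/N)$, with an infidelity that falls as a power of $1/\ln N$.

In this paper we prove four results for the common inductance. As in Refs.~\cite{BHK,Yin,Shou}, one-qubit operations are taken to be instantaneous, and $T$ is the total interaction time.

(i) For every $N\ge3$, the linear cluster state can be generated exactly, without auxiliary qubits, in
\begin{equation}
T\le\Big(1+\frac{2}{\pi}\arccos\frac13\Big)\tau<1.784\,\tau .
\label{chain}
\end{equation}

(ii) The $d$-dimensional cluster state can be generated exactly, without auxiliary qubits, in $T=(d+1)\tau$.

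(iii) With $M\ge1$ auxiliary qubits, the CZ gates of any graph on $N\ge2$ vertices can be applied to any input, with norm error at most $\epsilon\le1/2$, in
\begin{equation}
T\le C\tau\,\frac{N}{M}\ln^2\frac{NM}{\epsilon},
\label{fast}
\end{equation}
where $C$ is an absolute constant.

(iv) Any scheme that starts from a product state of $N+M$ qubits and generates the linear cluster state with fidelity $F$ has
\begin{equation}
T\ge\frac{4\ln2}{\pi}\,\tau\,\frac{\lfloor N/2\rfloor+\log_2F}{N+M}.
\label{limit}
\end{equation}
This allows one-qubit measurements and feed-forward. It also holds for rectangular lattices with an even side.

We use the circuit of Refs.~\cite{YTN,Zheng}. Each Cooper-pair box $k$ is attached to the inductance $L$ through dc SQUIDs threaded by a flux $\Phi_{Xk}$, and a flux $\Phi_e$ threads $L$. Write $Z_k=\sigma_x^{(k)}$ and $X_k=\sigma_z^{(k)}$, so that $Z_k|\pm\rangle=\pm|\pm\rangle$ and $|0\rangle=(|+\rangle+|-\rangle)/\sqrt2$. At the charge degeneracy point and $\Phi_e=\Phi_0/2$, the one-qubit terms vanish. For identical boxes, to leading order in $L$ and up to a constant, the Hamiltonian is \cite{YTN,You07}
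\begin{equation}
H=-\frac J2\Big(\sum_k a_kZ_k\Big)^2,\qquad a_k=\cos\frac{\pi\Phi_{Xk}}{\Phi_0}.
\label{H}
\end{equation}
Here $\hbar=1$, $J>0$ is fixed and $\tau=\pi/4J$. At $\Phi_e=0$ the coupling is off and one-qubit gates are available. All results below refer to Eq.~(\ref{H}), and global phases are dropped.

A \emph{pulse} is a period of constant amplitudes $a_k\in[-1,1]$. One-qubit rotations before and after a pulse turn each $Z_k$ into a Pauli operator along any chosen axis. For a real symmetric matrix $Q$ with zero diagonal, put
\begin{equation}
U(Q)=\exp\Big(\frac{i\pi}{4}\sum_{k<l}Q_{kl}Z_kZ_l\Big).
\end{equation}
A pulse of duration $t\tau$ gives $Q_{kl}=ta_ka_l$. If $Q_{kl}=\pm1$ on the edges of a graph and $Q_{kl}=0$ elsewhere, then $U(Q)$ equals the CZ gates of the graph up to $Z$ rotations. The sign of each edge is therefore ours to choose.

Pulses of equal duration on disjoint groups of qubits can run in parallel \cite{Leung,BHK}. Assign to each group its own column of a Hadamard matrix of order $h$, and cut the pulse into $h$ equal slices. In slice $i$, multiply the amplitudes of each group by the $i$th entry of its column. All terms commute and the columns are orthogonal. Hence the couplings between groups cancel exactly, and those within a group are unchanged.

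We begin with three qubits, for which we need a two-pulse version of the geodesic of Ref.~\cite{Fisher}. Let $|g\rangle=(|{+}{+}{+}\rangle+|{-}{-}{-}\rangle)/\sqrt2$, and let $|w\rangle$ be the normalized sum of the other six strings. Then
\begin{equation}
|000\rangle=\tfrac12|g\rangle+\tfrac{\sqrt3}{2}|w\rangle .
\end{equation}
On the Bloch sphere of the span of $|g\rangle$ and $|w\rangle$, place $|000\rangle$ at the north pole. The state $|g\rangle$ then has polar angle $2\pi/3$.

The operator $\sum_{k<l}Z_kZ_l$ equals $3$ on $|g\rangle$ and $-1$ on $|w\rangle$. So a pulse with $a_1=a_2=a_3=1$ and duration $t\tau$ rotates the sphere by $\pi t$ about $|g\rangle$. The span consists of the symmetric states with $X_1X_2X_3=1$. On it, $\sum_kX_k$ equals $3$ at the north pole and $-1$ at the south pole. Rotations about the polar axis are thus one-qubit operations.

Describe a point by its angular distance $\alpha$ from $|g\rangle$ and its azimuth $\chi$ about $|g\rangle$, measured from the north pole in the direction of the pulse. Its polar angle $\vartheta$ satisfies
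\begin{equation}
\cos\vartheta=-\tfrac12\cos\alpha+\tfrac{\sqrt3}{2}\sin\alpha\cos\chi .
\end{equation}
Let $\chi_0=\arccos(1/3)$, so that $\sin(\chi_0/2)=1/\sqrt3$. A pulse of angle $\chi_0$ takes the pole to $(\alpha,\chi)=(2\pi/3,\chi_0)$, where $\cos\vartheta=1/2$. The point $(\pi/2,(\pi-\chi_0)/2)$ has the same latitude, so we move there at no cost. A second pulse of angle $\chi_0$ leads to $(\pi/2,(\pi+\chi_0)/2)$, where $\cos\vartheta=-1/2$. This is the latitude of $|g\rangle$, which one more free rotation reaches. Hadamard gates on qubits 1 and 3 turn $|g\rangle$ into the three-qubit linear cluster state. The time used is $2\chi_0\tau/\pi$.

We now pass to $N$ qubits. Divide the chain into consecutive triples. If one or two qubits are left over, place them singly at the two ends. Prepare all triples in parallel. The missing bonds join neighboring blocks and have no qubit in common, so they are made in parallel in time $\tau$. This proves (i).

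For the lattice $\mathbb Z^d$, give the edge $\{x,x+e_i\}$ the sign $(-1)^{x_1+\dots+x_{i-1}}$. The product of the signs around every plaquette is then $-1$. (The freedom of edge signs is used for error suppression in Ref.~\cite{flux}.) For $\nu=\pm1$ define the tile
\begin{equation}
\mathcal T(x,\nu)=\{x,\;x+\nu e_1,\dots,x+\nu e_d\}.
\end{equation}
Give its corner $x$ the amplitude $1$, and each other site the sign of the edge that joins it to $x$.

Color the sites by $\sum_i i\,x_i \bmod (d+1)$. For fixed $\nu$, the tiles whose corners have a given color partition the lattice, because the color of a site determines its position in its tile. There are $2(d+1)$ such partitions. Pulse the tiles of each partition in parallel for a time $\tau/2$, so that every tile is pulsed once.

Only two kinds of pairs share a tile. The edge $\{x,x+e_i\}$ lies in $\mathcal T(x,+)$ and $\mathcal T(x+e_i,-)$, and each adds half of its sign to $Q$. The diagonal $\{x+e_i,x+e_j\}$ lies in $\mathcal T(x,+)$ and $\mathcal T(x+e_i+e_j,-)$. Its two contributions have modulus $1/2$, and their product has the sign of the plaquette, so they cancel. Thus $Q$ is the signed adjacency matrix. For a finite lattice we omit the absent sites from each tile, which changes no remaining coupling. This proves (ii). The square and cubic clusters take $3\tau$ and $4\tau$, in place of $4\tau$ and $6\tau$.

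Next we consider an arbitrary graph, of maximum degree $\Delta\ge1$. We need two known tools. The first is Krivine's rounding \cite{Krivine}, which was applied to pulse design in Ref.~\cite{Friese}. It gives $U(Q)$ exactly in time
\begin{equation}
T\le1.8\,\|Q\|\,\tau ,
\label{round}
\end{equation}
where $\|\cdot\|$ is the operator norm. To see this, let $\kappa=\operatorname{arcsinh}(1)/\|Q\|$. The operator norm is submultiplicative under entrywise products. So the matrix with entries $\sin\kappa Q_{kl}$ has norm at most $\sinh(\kappa\|Q\|)=1$, and $\delta_{kl}+\sin\kappa Q_{kl}$ is a correlation matrix. The signs $a_k$ of a Gaussian vector with these correlations satisfy $\mathbb E\,a_ka_l=2\kappa Q_{kl}/\pi$ for $k\ne l$. Running each sign pattern for $\pi\tau/2\kappa$ times its probability gives Eq.~(\ref{round}). By Carath\'eodory's theorem, $O(N^2)$ patterns suffice.

The second tool is the theorem of Marcus, Spielman and Srivastava \cite{MSS}: every bipartite graph of maximum degree $\Delta'\ge2$ has a signed adjacency matrix of norm at most $2\sqrt{\Delta'-1}$. Regard the upper triangle of our adjacency matrix as the matrix of a bipartite graph. It then has a signed version $V$ with
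\begin{equation}
\|V\|\le2\sqrt\Delta .
\label{V}
\end{equation}
The gate we want is $U(V+V^T)$. Equation (\ref{round}) supplies it in time $7.2\sqrt\Delta\,\tau$, which is of order $\sqrt N\tau$ for a dense graph. Result (iii) lowers this to $O(\tau\ln^2N)$ for $M=N$ and polynomially small error.

The plan is to copy one data qubit at a time into a large register, whose coupling to the other data qubits is larger by its size. The copy is made by squeezing, a controlled rotation and antisqueezing \cite{YinGHZ}, followed by quantum signal processing, as in Ref.~\cite{Shou}. The error proved in Ref.~\cite{Shou} is too large for $N$ repetitions. We therefore ask the squeezing only for a small \emph{mean} signal, and average it over independent replicas. We must also build every step from Eq.~(\ref{H}), whose sign cannot be reversed.

An \emph{ensemble} is a set of $2j$ qubits in their symmetric subspace, with total spin $\mathbf S$ and $\mathbf S^2=j(j+1)$. A single qubit is an ensemble. Pulses provide $-2JS_u^2$ for one ensemble and $-2J(S_u\pm S'_v)^2$ for two, along any axes $u,v$. Alternate rapidly, with equal weights, between the latter and the four pulses along the remaining orthogonal axes of the two ensembles. The average Hamiltonian is $-(2J/5)(\pm2S_uS'_v+\mathbf S^2+\mathbf S'^2)$. Hence
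\begin{equation}
e^{i\theta S_uS'_v}\quad\text{takes time}\quad 5|\theta|\tau/\pi
\label{pair}
\end{equation}
for either sign of $\theta$.

Similarly, for the axes $u,v=(\hat x\pm\hat y)/\sqrt2$ we have $2S_u^2+S_z^2=\{S_x,S_y\}+\mathbf S^2$, and exchanging $u$ with $v$ reverses the anticommutator. So two-axis twisting \cite{KU},
\begin{equation}
W(s)=e^{-isK},\qquad K=\{S_x,S_y\}/2j,
\end{equation}
takes time $3|s|\tau/\pi j$ for either sign of $s$. It can run on many ensembles in parallel. These are Trotter limits. Finite alternation approaches them at the same total interaction time.

Take an ensemble with $j\ge40$ in the state $|\Omega\rangle$ with $S_z=j$, and a control qubit $c$ with $Z_c=z$. Put $s=\frac12\ln(j/40)$ and $\beta=1/320$, and apply
\begin{equation}
W(-2s)\,e^{i\beta Z_cS_x/j}\,W(s).
\label{amp}
\end{equation}
We claim that the resulting state satisfies
\begin{equation}
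z\langle S_y\rangle/j\ \ge\ \mu\equiv1/51200 .
\label{mean}
\end{equation}

To prove this, let $\hat q=j-S_z$. Since $K=(S_+^2-S_-^2)/4ij$, we can write $W(t)|\Omega\rangle=\sum_kc_k(t)|q=2k\rangle$, and
\begin{equation}
|\langle2k+2|K|2k\rangle|\le\tfrac12\sqrt{(2k+1)(2k+2)}\le k+1 .
\end{equation}
Put $g_k=(k+1)(k+2)(k+3)$ and $\langle g\rangle=\sum_kg_k|c_k|^2$. The $g_k$ increase, and $(k+1)(g_{k+1}-g_k)=3g_k$. Therefore
\begin{equation}
\Big|\frac{d\langle g\rangle}{dt}\Big|\le6\sum_kg_k|c_kc_{k+1}|\le6\langle g\rangle ,
\end{equation}
which gives $\langle g\rangle\le6e^{6|t|}$.

The operators $\{S_x,\hat q\}$ and $\{S_y,\hat q\}$ each have a raising and a lowering part. On $|q=2k\rangle$, the squared matrix element of each part is at most $j(4k+1)^2(k+\frac12)\le16jg_k$. Thus
\begin{equation}
\big\|\{S_{x,y},\hat q\}W(t)|\Omega\rangle\big\|\le8\sqrt{j\langle g\rangle}\le20\sqrt j\,e^{3|t|}.
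\label{mom}
\end{equation}
Write $O(t)=W(t)^\dagger OW(t)$. The commutators $i[K,S_x]=\{S_x,S_z\}/2j$ and $i[K,S_y]=-\{S_y,S_z\}/2j$ give
\begin{subequations}
\begin{align}
\frac{d}{dt}\big[e^{-t}S_x(t)\big]&=-\frac{e^{-t}}{2j}\{S_x,\hat q\}(t),\\
\frac{d}{dt}\big[e^{-t}S_y(-t)\big]&=-\frac{e^{-t}}{2j}\{S_y,\hat q\}(-t).
\end{align}
\end{subequations}
Integrate from $0$ to $s$ and use Eq.~(\ref{mom}). The vectors $\xi_x=e^{-s}S_x(s)|\Omega\rangle$ and $\xi_y=e^{-s}S_y(-s)|\Omega\rangle$ then differ from $S_x|\Omega\rangle$ and $S_y|\Omega\rangle$ by at most $5e^{2s}/\sqrt j=\sqrt j/8$ in norm. The latter two vectors have norm $\sqrt{j/2}$ and inner product $ij/2$. Hence
\begin{equation}
\operatorname{Im}\langle\xi_x|\xi_y\rangle\ge j\Big(\frac12-\frac1{4\sqrt2}-\frac1{64}\Big)>\frac j4 .
\end{equation}

Now let $A=S_x(s)/j$ and $B=S_y(-s)/j$, both of norm one, and define $f(b)=\langle\Omega|e^{ibA}Be^{-ibA}|\Omega\rangle$. After the sequence (\ref{amp}), $\langle S_y\rangle/j=f(-z\beta)$. We have $f(0)=0$, because $W$ conserves the parity of $\hat q$. Also $|f''|\le4$, and
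\begin{equation}
f'(0)=-\frac{2e^{2s}}{j^2}\operatorname{Im}\langle\xi_x|\xi_y\rangle\le-\frac1{80}.
\end{equation}
Taylor's theorem gives $zf(-z\beta)\ge\beta/80-2\beta^2=\mu$, which is Eq.~(\ref{mean}).

To assemble the scheme, set $\ell=\ln(NM/\epsilon)$ and
\begin{equation}
r=\big\lceil18\mu^{-2}\ln(48MN^2/\epsilon^2)\big\rceil=O(\ell).
\end{equation}
If $M<160r$, the time $7.2\sqrt\Delta\,\tau$ already satisfies Eq.~(\ref{fast}) for a large enough $C$. Otherwise, form a register $R$ of $m=\lfloor M/2\rfloor$ auxiliary qubits and $r$ ensembles of $2j=\lfloor M/2r\rfloor\ge80$ auxiliary qubits each. All start in $|+\rangle$. For each data qubit $c=1,\dots,N$ we carry out four steps.

First, apply Eq.~(\ref{amp}) to all $r$ ensembles, twisting in parallel and coupling them to $c$ one after another. This takes time $O[(s+r)\tau/j]$. For given $z$ the ensembles are independent. Let $y\in[-1,1]$ denote the value of their average $\bar S=(rj)^{-1}\sum_{\lambda=1}^rS_y^{(\lambda)}$. By Eq.~(\ref{mean}) and Hoeffding's inequality, $zy\ge\mu/2$ except with probability $e^{-r\mu^2/8}$.

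Second, write the sign of $y$ into $R$. The operation $\exp(i\bar SS_z^R)$ is a product of $r$ operations (\ref{pair}), and takes time $O(\tau/j)$. It applies $\Lambda=\operatorname{diag}(e^{iy},1)$ to each qubit of $R$, up to a $y$-dependent phase. We use the following theorem \cite{GQSP}. If a polynomial $P$ of degree $D$ has $|P|\le1$ on the unit circle, there are one-qubit unitaries $u_0,\dots,u_D$ such that $u_D\Lambda u_{D-1}\cdots\Lambda u_0$ has upper left entry $P(e^{iy})$.

Let $p(y)$ be the probability of more than $r/2$ successes in $r$ trials with success probability $(1+\sin y)/2$. Then $P(e^{iy})=e^{iry}p(y)$ is such a polynomial, with $D\le2r$. After time $O(r\tau/j)$, each qubit of $R$ is in $|+\rangle$ with probability $p(y)^2$. If $zy\ge\mu/2$, then $|\sin y|\ge\mu/3$, and Hoeffding's inequality puts $p(y)$ within $e^{-r\mu^2/18}$ of $(1+z)/2$. So all qubits of $R$ have $Z=z$, except with probability
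\begin{equation}
p_{\rm err}\le e^{-r\mu^2/8}+2me^{-r\mu^2/18}\le\frac{\epsilon^2}{16N^2}.
\end{equation}

Third, apply one pulse of duration $\tau/m$, with amplitude $1$ on $R$ and amplitude $V_{cl}$ on data qubit $l$. Put $v_c=\sum_lV_{cl}Z_l$. When $R$ holds the correct value, the pulse acts as
\begin{equation}
e^{i\pi(mZ_c+v_c)^2/8m}\propto e^{i\pi Z_cv_c/4}\,e^{i\pi v_c^2/8m}.
\label{kick}
\end{equation}

Fourth, undo the second and first steps. This is possible in the same time, since their elementary operations are available with both signs.

For each string of data values $Z_l$, these four steps give the phase (\ref{kick}) and restore the auxiliary qubits, with norm error at most $2\sqrt{p_{\rm err}}$. The steps conserve all the data values, so the errors of different strings are orthogonal, and the bound holds for every input. The $N$ rounds therefore have total error at most $\epsilon/2$. We allow another $\epsilon/2$ for the Trotter error, which needs a number of pulses polynomial in $N$, $M$ and $1/\epsilon$.

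The product of the operators (\ref{kick}) is $U(V+V^T)U(Q_0)$, where $Q_0$ is the off-diagonal part of $V^TV/m$. It is a difference of two positive matrices of norm at most $\|V\|^2/m$, so $\|Q_0\|\le4\Delta/m$ by Eq.~(\ref{V}). We remove it exactly by applying $U(-Q_0)$, which takes time $O(N\tau/M)$ by Eq.~(\ref{round}). Since $s=O(\ell)$ and $1/j=O(r/M)$, each round takes time $O(\ell^2\tau/M)$. This proves (iii). For $N=2$, it gives a CZ gate in time $O(\tau\ln^2M/M)$ with polynomially small error from two-body interactions, a case left open in Ref.~\cite{Yin}.

We now show that these schemes cannot be improved by much. Let $n=N+M$. For a vector $\psi$ of $n$ qubits, define the projective norm
\begin{equation}
\|\psi\|_\pi=\min\Big\{\sum_i|b_i|:\ \psi=\sum_ib_i\phi_i\Big\},
\end{equation}
where the $\phi_i$ are normalized product states. One-qubit unitaries preserve it. We claim that a pulse of duration $t$ obeys
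\begin{equation}
\|e^{-iHt}\psi\|_\pi\le e^{nJt/2}\|\psi\|_\pi .
\label{growth}
\end{equation}
The exponent is linear in $n$, although $\|H\|$ can be quadratic. The proof adapts the stochastic mean-field decomposition used to simulate Bose gases \cite{CCD}.

Take a normalized product state $\phi=\bigotimes_k\phi_k$ and put $D_k=a_k(Z_k-\langle\phi_k|Z_k|\phi_k\rangle)$. Then $H=H_1-J\sum_{k<l}D_kD_l$, where $H_1$ is a sum of Hermitian one-qubit terms and a constant. For a short time $\delta$, choose $\omega$ with $\omega^2=iJ\delta$. Odd powers of $\omega$ cancel in
\begin{equation}
\frac12\sum_\pm\bigotimes_k(1\pm\omega D_k)\phi_k=\Big(1+iJ\delta\sum_{k<l}D_kD_l\Big)\phi+O(\delta^2).
\label{split}
\end{equation}
The right side equals $e^{iH_1\delta}e^{-iH\delta}\phi+O(\delta^2)$. The vector $D_k\phi_k$ is orthogonal to $\phi_k$ and has norm at most one. So each of the two product vectors on the left has norm at most $(1+J\delta)^{n/2}$, and
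\begin{equation}
\|e^{-iH\delta}\phi\|_\pi\le1+nJ\delta/2+O(\delta^2).
\end{equation}
At fixed $n$, the remainder is uniform in $\phi$. By the triangle inequality, the same factor bounds the growth of $\|\psi\|_\pi$ for every $\psi$. Iterating $t/\delta$ times and letting $\delta\to0$ proves Eq.~(\ref{growth}).

A one-qubit measurement with Kraus operators $E_o$ maps product vectors to product vectors. For an optimal decomposition of $\psi$, Minkowski's inequality gives
\begin{equation}
\sum_o\|E_o\psi\|_\pi^2\le\sum_o\Big(\sum_i|b_i|\,\|E_o\phi_i\|\Big)^2\le\|\psi\|_\pi^2 .
\end{equation}
Let $\psi_o$ now be the unnormalized state for a record $o$ of outcomes, and $t_o$ the interaction time spent on that record. We have shown that $\sum_oe^{-nJt_o}\|\psi_o\|_\pi^2$ never increases. It starts at one. If every record uses time at most $T$, then at the end $\sum_o\|\psi_o\|_\pi^2\le e^{nJT}$.

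Suppose that the adjacency matrix of the target graph has binary rank $\rho$ across some cut. The graph state $|G\rangle$ then has $2^\rho$ equal Schmidt coefficients across that cut \cite{Hein}. Its overlap with any product state is thus at most $2^{-\rho/2}$, and
\begin{equation}
F=\sum_o\big\|(\langle G|\otimes I)\psi_o\big\|^2\le2^{-\rho}e^{nJT}.
\label{F}
\end{equation}
For the chain, cut between the odd and even sites. The matrix is bidiagonal and $\rho=\lfloor N/2\rfloor$. For a lattice with an even side, the same cut along that side gives a direct sum of such matrices, and $\rho=N/2$. Inserting $J=\pi/4\tau$ proves (iv). In particular, without auxiliary qubits the fidelity is exponentially small in $N$ whenever $T\le0.44\tau$.

The argument extends to arbitrary pair interactions of norm at most $J$. Let $\Gamma_{kl}$ be the amplitude in $H\phi$ for turning both $\phi_k$ and $\phi_l$ into their orthogonal states, with $\Gamma_{kk}=0$. The rest of $H\phi$ can again be written as $H_1\phi$. The symmetric matrix $\Gamma$ has a Takagi factorization $\sum_i\gamma_i\zeta_i\zeta_i^T$, with unit vectors $\zeta_i$ and weights $\gamma_i\ge0$. Since $|\Gamma_{kl}|\le J$, the trace norm $\gamma=\sum_i\gamma_i$ is at most $n^{3/2}J$. In Eq.~(\ref{split}), use the factors $\phi_k\pm\omega\zeta_{ik}\phi_k^\perp$ with $\omega^2=-i\gamma\delta$, and average over $i$ with weights $\gamma_i/\gamma$. Each product vector has norm at most $e^{\gamma\delta/2}$, so Eq.~(\ref{F}) holds with $n^{3/2}$ in place of $n$. For $M=O(N)$, the linear cluster state then needs time $\Omega(1/J\sqrt N)$. Its circuit has depth two, so the exponent $-1/2$ of Ref.~\cite{Yin} is optimal at constant depth.

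We add some remarks on experimental feasibility. Reference \cite{YTN} estimates $\tau\sim1$~ns and one-qubit times of about $0.1$~ns for $L\sim30$~nH. Schemes (i) and (ii) need only a fixed number of rounds of one-qubit gates. However, they use $O(N)$ flux settings, so the switching must be fast compared with $\tau/N$. They reduce the interaction time of Ref.~\cite{Zheng}, but not its number of switchings.

Equation (\ref{H}) is the leading term of an expansion in $\eta=\pi LI_c/\Phi_0$, where $I_c$ is the critical current, and it requires $\eta|\sum_ka_kZ_k|\ll1$. With the value $\eta\sim0.1$ of Ref.~\cite{YTN}, only a few boxes can be coupled at once. A larger array needs a smaller $\eta$ and hence a longer $\tau$, whereas all our comparisons are made at equal $J$. The results also apply to any other bus described by Eq.~(\ref{H}). Scheme (iii) is an asymptotic statement only, since our unoptimized constants make $r$ larger than $10^{10}$.

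In summary, a common inductance generates the linear cluster state in $1.784\tau$ and the $d$-dimensional cluster state in $(d+1)\tau$. With auxiliary qubits it generates every graph state in a time of order $\tau N/M$, up to logarithms. For cluster states, no control sequence can beat the order $\tau N/(N+M)$. Two gaps remain open: the factor of about four between Eqs.~(\ref{chain}) and (\ref{limit}) at $M=0$, and the squared logarithm in Eq.~(\ref{fast}).

\end{document}
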